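\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A second moment bound for conditionally Gaussian vectors\\ and a short proof of the $1/n$ rate for neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celli and Peccati (2025) proved that a Gaussian fully connected network of width $n$ and its derivatives, observed at finitely many inputs, are within $O(1/n)$ of their non-degenerate Gaussian limit in the total variation and 2-Wasserstein distances. We give a short proof of this theorem and of the bounds for conditionally Gaussian vectors behind it. Everything follows from one $\chi^2$ computation, borrowed from the theory of covariance testing. It replaces both the expansion of the entropy in the original proof and the cumulant estimates of Hanin (2024) which that proof quotes. The constants in the distance and entropy bounds do not depend on the dimension, and the first layer of the network is allowed to be degenerate.
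\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Overview}

A neural network with independent Gaussian parameters approaches a Gaussian process when its hidden layers become wide \cite{Neal}. This note gives a simple proof of the following quantitative form of that fact, due to Celli and Peccati \cite{CP}.

\begin{theorem}[\bf Informal version of Theorems \ref{t:nn} and \ref{t:bayes}]
Consider a Gaussian fully connected network of fixed depth and width $n$, whose limiting covariances are non-degenerate. The joint law of its values and derivatives at finitely many inputs is within $O(1/n)$ of the Gaussian limit, in total variation and in the 2-Wasserstein distance. This order cannot be improved. The total variation bound passes to posterior laws when the likelihood is bounded.
\end{theorem}

Given the preceding layers, each layer is Gaussian with a random covariance matrix $A$, which is close to a deterministic matrix $K$. A proof therefore has two tasks. The first is to show that the distance to the Gaussian law is linear in the bias $\E[A]-K$ but \emph{quadratic} in the fluctuation $A-K$. The second is to show that the bias is $O(1/n)$ and the fluctuation is $O(1/\sqrt n)$.

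For the first task we square the density of the mixture. The resulting integral is a determinant involving two independent copies of $A$, and independence turns its linear term into the squared bias. The second task is then an application of the first. Indeed, an $L^2$ bound on a density controls test functions that are neither smooth nor bounded, and the covariance of the next layer is an empirical average of such a function.

Thus no density is differentiated, and no Hermite polynomials or cumulants appear. Beyond textbook probability we use only Talagrand's transport inequality, for the Wasserstein upper bound.

\subsection{Main abstract bounds}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix, and $\|\cdot\|_{op}$ for the operator norm. The distances $d_{TV}$, $W_2$ and the relative entropy $D$ are recalled in Section \ref{s:pre}.

\begin{hyp}\label{h:cg}
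The vector $G$ has law $\mathcal N_d(0,K)$, with $K$ invertible. Given some $\sigma$-field, the vector $F$ has law $\mathcal N_d(0,A)$, where $A$ is a random positive semi-definite matrix with $\E\|A\|^2<\infty$. We set
\[
B:=K^{-1/2}(A-K)K^{-1/2},\qquad a:=\|\E[B]\|,\qquad v:=\E\|B\|^2 .
\]
\end{hyp}

\begin{theorem}\label{t:abs}
Under Assumption \ref{h:cg}, the following bounds hold.
\begin{enumerate}
\item[\rm(i)] $d_{TV}(F,G)\le \frac12a+6v$.
\item[\rm(ii)] $W_2(F,G)\le \|K\|_{op}^{1/2}\big(\sqrt2\,a+6\,\E[\|B\|^4]^{1/2}\big)$.
\item[\rm(iii)] Let $s\ge2$ and $\E\|B\|^s<\infty$. If $f$ is Borel and $|f(y)|\le c(1+\|y\|)^s$, then
\[
|\E f(F)-\E f(G)|\le C\big(a+v+\E\|B\|^s\big),\qquad C=C(c,s,d,K).
\]
\item[\rm(iv)] If $A$ is a.s.\ invertible, then $D(F\|G)\le a^2+9v^2+2\|K\|_{op}\,\E\big[\|B\|^4\|A^{-1}\|_{op}\big]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\lambda$ be the least eigenvalue of $K$, and put $\delta_1:=\|\E[A]-K\|$ and $\delta_2:=\E[\|A-K\|^8]^{1/4}$. Then $a\le\delta_1/\lambda$ and $\|B\|\le\|A-K\|/\lambda$. By H\"older's inequality,
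\begin{gather*}
d_{TV}(F,G)\le\frac{\delta_1}{2\lambda}+\frac{6\delta_2}{\lambda^2},\qquad
W_2(F,G)\le\|K\|_{op}^{1/2}\Big(\frac{\sqrt2\,\delta_1}{\lambda}+\frac{6\delta_2}{\lambda^2}\Big),\\
D(F\|G)\le\frac{\delta_1^2}{\lambda^2}+\Big(9+2\|K\|_{op}\,\E[\|A^{-1}\|^2]^{1/2}\Big)\frac{\delta_2^2}{\lambda^4}.
\end{gather*}
These are Theorems 2 and 3 of \cite{CP}, with smaller constants than the explicit ones in Theorems 11 and 12 there.
\end{remark}

\subsection{Neural networks and their conditional covariances}

Fix $L,n_0\ge1$, constants $C_b\ge0$ and $C_W>0$, and a function $\sigma:\R\to\R$. The network with widths $n_1,\dots,n_{L+1}$ is defined, for $x\in\R^{n_0}$ and $1\le\ell\le L$, by
\begin{equation}\label{e:net}
z^{(1)}_j(x)=b^{(1)}_j+\sum_{k=1}^{n_0}W^{(1)}_{jk}x_k,\qquad
z^{(\ell+1)}_j(x)=b^{(\ell+1)}_j+\sum_{k=1}^{n_\ell}W^{(\ell+1)}_{jk}\sigma\big(z^{(\ell)}_k(x)\big).
\end{equation}

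\begin{hyp}\label{h:net}
The parameters are independent, with $b_j^{(\ell)}\sim\mathcal N(0,C_b)$ and $W^{(\ell)}_{jk}\sim\mathcal N(0,C_W/n_{\ell-1})$. For some integer $r\ge1$, either (a) $\sigma\in C^r$, or (b) $\sigma\in C^{r-1}$ and $\sigma^{(r-1)}$ is piecewise affine with finitely many breakpoints, at which we set $\sigma^{(r)}:=0$. In both cases $\sigma^{(r)}$ is polynomially bounded.
\end{hyp}

The infinite-width counterpart of a neuron in layer $\ell$ is the centered Gaussian field $G^{(\ell)}$ with covariance $K^{(\ell)}$, where
\[
K^{(1)}(x,y)=C_b+\frac{C_W}{n_0}\langle x,y\rangle,\qquad
K^{(\ell+1)}(x,y)=C_b+C_W\E\big[\sigma(G^{(\ell)}(x))\sigma(G^{(\ell)}(y))\big].
\]

Fix a finite set $\mathcal X\subset\R^{n_0}\setminus\{0\}$, an order $q\in\{0,\dots,r\}$, and derivatives $V_1,\dots,V_p$ along constant directions. For a multi-index $J=(j_1,\dots,j_p)$ put $V^J=V_1^{j_1}\cdots V_p^{j_p}$. For a function $g$, write
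\[
[g]:=\big(V^Jg(x)\big)_{x\in\mathcal X,\ |J|\le q}\in\R^d,
\]
where $d$ is the number of pairs $(x,J)$. We set
\[
Z_j^{(\ell)}:=[z_j^{(\ell)}],\qquad
K_\ell:=\operatorname{Cov}\big([G^{(\ell)}]\big)=\big(V_x^JV_y^{J'}K^{(\ell)}(x,y)\big)_{(x,J),(y,J')}.
\]
Derivatives of $G^{(\ell)}$ are taken in mean square. They agree a.s.\ with pathwise derivatives when the latter exist, since both are limits in probability of the same difference quotients.

\begin{hyp}\label{h:nd}
The matrices $K_2,\dots,K_{L+1}$ are invertible.
\end{hyp}

The chain rule has the form $[\sigma\circ g]=S([g])$ for a map $S:\R^d\to\R^d$. Here $S_{x,0}(y)=\sigma(y_{x,0})$. For $J\ne0$, the coordinate $S_{x,J}(y)$ is a finite sum of terms $\sigma^{(k)}(y_{x,0})\,y_{x,J_1}\cdots y_{x,J_k}$, with nonzero $J_1,\dots,J_k$ adding up to $J$. In particular, $S$ is Borel and polynomially bounded. With $\mathbf e:=[1]$ and $N\sim\mathcal N_d(0,I)$, define
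\[
\Phi(y):=C_b\,\mathbf e\mathbf e^T+C_W\,S(y)S(y)^T,\qquad \Psi(M):=\E\,\Phi(\sqrt M N).
\]
Let $\mathcal F_\ell$ be generated by the parameters of the first $\ell$ layers, with $\mathcal F_0$ trivial.

\begin{lemma}\label{l:chain}
Under Assumptions \ref{h:net} and \ref{h:nd}, the vectors $Z^{(\ell)}_1,\dots,Z^{(\ell)}_{n_\ell}$ are i.i.d.\ $\mathcal N_d(0,A_\ell)$ given $\mathcal F_{\ell-1}$, for each $\ell\le L+1$. Here $A_1=K_1$ and, for $1\le\ell\le L$,
\begin{equation}\label{e:rec}
A_{\ell+1}=\frac1{n_\ell}\sum_{k=1}^{n_\ell}\Phi\big(Z_k^{(\ell)}\big),\qquad K_{\ell+1}=\Psi(K_\ell).
\end{equation}
\end{lemma}

This description is standard \cite{Hanin,FHMNP}: one differentiates the two recursions. Section \ref{ss:chain} justifies the differentiation, including at the breakpoints of $\sigma$.

\subsection{Main results: the rate in the large-width limit}

Put $n:=\min\{n_1,\dots,n_L\}$. Let $\mathbf Z:=(Z_j^{(L+1)})_{j\le n_{L+1}}$, and let $\mathbf G$ consist of $n_{L+1}$ independent copies of $[G^{(L+1)}]$.

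\begin{theorem}\label{t:nn}
Under Assumptions \ref{h:net} and \ref{h:nd}, there is a constant $C$, independent of $n_1,\dots,n_{L+1}$, such that
\begin{equation}\label{e:upper}
\max\big\{d_{TV}(\mathbf Z,\mathbf G),\,W_2(\mathbf Z,\mathbf G)\big\}\le C\,\frac{n_{L+1}}{n}.
\end{equation}
Suppose moreover that $\sigma$ is not constant and that $n_L/n$ stays bounded. Then there is $c>0$ such that, for all $x\in\mathcal X$ and all large $n$, both distances between $z_1^{(L+1)}(x)$ and $G^{(L+1)}(x)$ are at least $c/n$.
\end{theorem}

\subsection{Remarks on Theorem \ref{t:nn}}

\begin{remark}
Neither distance increases when coordinates are deleted. Keeping the first output and one multi-index at each input, we obtain Theorem 5 of \cite{CP} from \eqref{e:upper}. The hidden widths need not be comparable.
\end{remark}

\begin{remark}
In \cite{CP} the matrix $K_1$ is also assumed to be invertible. We do not need this, because $A_1=K_1$ is not random. The difference matters: as $G^{(1)}$ is affine in $x$, the matrix $K_1$ is singular if $q\ge2$, if $q=1$ and $|\mathcal X|\ge2$, or if $|\mathcal X|>n_0+1$.
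\end{remark}

\subsection{Application to Bayesian posteriors}

Let $\mathcal L\ge0$ be a bounded Borel likelihood. If $\E\mathcal L(X)>0$, let $X^{\mathcal L}$ denote a vector with the posterior law $U\mapsto\E[1_U(X)\mathcal L(X)]/\E\mathcal L(X)$. The next statement contains Theorem 6 of \cite{CP}.

\begin{theorem}\label{t:bayes}
Under Assumptions \ref{h:net} and \ref{h:nd}, if $\E\mathcal L(\mathbf Z)$ and $\E\mathcal L(\mathbf G)$ are positive, then
\[
d_{TV}(\mathbf Z^{\mathcal L},\mathbf G^{\mathcal L})\le\frac{\|\mathcal L\|_\infty}{\E\mathcal L(\mathbf G)}\cdot C\,\frac{n_{L+1}}n ,
\]
with the constant $C$ of \eqref{e:upper}.
\end{theorem}

\subsection{Literature review}

\subsubsection{Other proofs of the rate}

Basteri and Trevisan \cite{BT} obtained the rate $n^{-1/2}$ in $W_2$ by induction on the layers. The rate $1/n$ was proved in dimension one, with a lower bound, by Favaro \emph{et al.} \cite{FHMNP}. Trevisan \cite{Trev} proved it in $W_p$ for Lipschitz activations and without derivatives, through a quantitative central limit theorem for empirical kernels. The proof in \cite{CP} interpolates between $K$ and $A$, and estimates four derivatives of the entropy by Hermite calculus. It takes the bounds on the bias and fluctuation of $A$ from Hanin \cite{Hanin}.

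Two later papers recover the total variation rate as the first case of an Edgeworth expansion: Celli \cite{Edge}, and Nica and Ortmann \cite{NO}, who Taylor expand Gaussian expectations in the covariance. Their theorems reach higher orders, which we do not consider, but they do not give the $W_2$ or entropy bounds. Both again quote \cite{Hanin} for the moments of $A$; for Lipschitz activations, \cite{Edge} notes that \cite{Celli} can be used instead. The short coupling bound for $W_2$ in \cite[Theorem 3.3]{GKR} has leading term $\E[\|A-K\|^2]^{1/2}$, so it yields $n^{-1/2}$ here.

\subsubsection{Origin of the ingredients}

Computing the $\chi^2$ divergence of a mixture from two independent copies of the mixing variable is the second moment method of minimax testing \cite{IS}. For Gaussian covariance mixtures see \cite{CZ} and \cite[Section 5.2]{CW}. The identity \eqref{e:det} and the idea of expanding it appear, for instance, in \cite{DK}, and Lemma \ref{l:chi} is a variant of those computations.

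Separating the event on which $A$ is close to $K$ comes from \cite{Trev,CP}. We also follow \cite{CP} in using Talagrand's inequality, and in using convexity of the entropy off that event. The estimates of Proposition \ref{p:cov} are, under slightly different hypotheses, due to Hanin \cite{Hanin}, and induction on the layers is common to \cite{BT,Hanin,Trev}. Testing against cosines for the lower bound follows \cite{FHMNP}.

Our contribution is the observation that this single $\chi^2$ estimate gives all the bounds of \cite{CP} stated above and also closes the induction.

\subsection{Structure of the paper}

Section \ref{s:pre} lists the standard facts we use. Section \ref{s:chi} proves the $\chi^2$ estimate, Section \ref{s:dist} deduces Theorem \ref{t:abs}, and Section \ref{s:cov} deduces \eqref{e:upper}. The Appendix proves the lower bound, Theorem \ref{t:bayes} and Lemma \ref{l:chain}.

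\section{Preliminaries}\label{s:pre}

\subsection{Distances and divergences}

We set $d_{TV}(X,Y)=\sup_U|\PP(X\in U)-\PP(Y\in U)|$, over Borel sets $U$. The distance $W_2(X,Y)$ is the infimum of $\E[\|X-Y\|^2]^{1/2}$ over couplings. If the law of $X$ has density $\rho$ with respect to that of $Y$, then
\[
D(X\|Y):=\E[\rho(Y)\log\rho(Y)],\qquad \chi^2(X\|Y):=\E[(\rho(Y)-1)^2]=\E[\rho(Y)^2]-1 .
\]
Write $\chi=\chi^2(X\|Y)^{1/2}$. The Cauchy--Schwarz inequality and $\log\rho\le\rho-1$ give
\begin{equation}\label{e:cs}
d_{TV}(X,Y)\le\tfrac12\chi,\qquad |\E f(X)-\E f(Y)|\le\E[f(Y)^2]^{1/2}\chi,\qquad D(X\|Y)\le\chi^2 .
\end{equation}
For $N\sim\mathcal N_d(0,I)$, Talagrand's inequality \cite{Tal} states that
\begin{equation}\label{e:tal}
W_2(X,N)^2\le2D(X\|N).
\end{equation}

\subsection{Moments of averages}

If $\xi_1,\dots,\xi_k$ are i.i.d.\ centered real variables and $m$ is even, then
\begin{equation}\label{e:avg}
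\E\Big[\Big(\frac1k\sum_{i=1}^k\xi_i\Big)^m\Big]\le m^m\,k^{-m/2}\,\E[\xi_1^m].
\end{equation}
Indeed, on expanding the power, every product in which some index occurs exactly once has mean zero. The other products involve at most $m/2$ distinct indices, so there are at most $m^mk^{m/2}$ of them. Each has mean at most $\E[\xi_1^m]$, by H\"older's inequality.

\section{The second moment of a conditionally Gaussian density}\label{s:chi}

\begin{lemma}\label{l:chi}
Let $M$ be a random symmetric matrix with $\|M\|\le\frac12$, independent of $N\sim\mathcal N_d(0,I)$. Then
\[
\chi^2\big(\sqrt{I+M}\,N\,\big\|\,N\big)\le\tfrac12\|\E[M]\|^2+\big(\E\|M\|^2\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $M'$ be an independent copy of $M$, and let $\phi_\Sigma$ be the density of $\mathcal N_d(0,\Sigma)$. The matrix $Q=(I+M)^{-1}+(I+M')^{-1}-I$ satisfies $Q\ge\frac13I$ and $(I+M)Q(I+M')=I-MM'$. A Gaussian integral therefore gives
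\begin{equation}\label{e:det}
\int_{\R^d}\frac{\phi_{I+M}\,\phi_{I+M'}}{\phi_I}
=\big(\det(I+M)\,\det Q\,\det(I+M')\big)^{-1/2}=\det(I-MM')^{-1/2}.
\end{equation}
The vector $\sqrt{I+M}\,N$ has density $\E\phi_{I+M}$. By Tonelli's theorem, the divergence to be bounded equals $\E[\det(I-MM')^{-1/2}]-1$.

Put $t=\|M\|\|M'\|\le\frac14$. Then $|\tr((MM')^k)|\le t^k$ for all $k\ge1$, and
\[
\det(I-MM')^{-1/2}=e^u,\qquad u=\sum_{k\ge1}\frac{\tr((MM')^k)}{2k}.
\]
Summing geometric series, we find $|u|\le\frac23t$ and $|u-\frac12\tr(MM')|\le\frac13t^2$. As $e^u\le1+u+u^2$ for $|u|\le1$,
\[
\det(I-MM')^{-1/2}-1\le\tfrac12\tr(MM')+\|M\|^2\|M'\|^2 .
\]
Take expectations. By independence, $\E\tr(MM')=\|\E[M]\|^2$, and the last term has mean $(\E\|M\|^2)^2$.
\end{proof}

\section{Bounds on the distances and on the entropy}\label{s:dist}

\begin{proof}[Proof of Theorem \ref{t:abs}]
The map $y\mapsto K^{1/2}y$ preserves $d_{TV}$, $D$ and the growth exponent of $f$, and it multiplies $W_2$ by at most $\|K\|_{op}^{1/2}$. Also $\|(I+B)^{-1}\|_{op}\le\|K\|_{op}\|A^{-1}\|_{op}$. We may thus assume that $K=I$, and take $G=N$ and $F=\sqrt{I+B}\,N$, with $N$ independent of $B$.

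Let $E:=\{\|B\|\le\frac12\}$, so that $\PP(E^c)\le4v$. Let $\hat F$ equal $F$ on $E$ and $N$ on $E^c$; that is, $\hat F=\sqrt{I+M}\,N$ with $M=B1_E$. Since $\|\E[M]\|\le a+\E[\|B\|1_{E^c}]\le a+2v$, Lemma \ref{l:chi} gives
\begin{equation}\label{e:key}
\chi^2:=\chi^2(\hat F\|N)\le\tfrac12(a+2v)^2+v^2\le a^2+5v^2,\qquad\text{hence}\quad \chi\le a+\sqrt5\,v .
\end{equation}
It remains to compare $F$ with $\hat F$.

\smallskip
\noindent(i) By \eqref{e:cs}, $d_{TV}(F,N)\le\PP(E^c)+\frac12\chi\le\frac12a+6v$.

\smallskip
\noindent(ii) Each eigenvalue $\beta\ge-1$ of $B$ satisfies $|\sqrt{1+\beta}-1|\le|\beta|$. Therefore
\[
\E\|F-\hat F\|^2=\E\big[\|\sqrt{I+B}-I\|^21_{E^c}\big]\le\E\big[\|B\|^21_{E^c}\big]\le4\,\E\|B\|^4 .
\]
By \eqref{e:cs} and \eqref{e:tal}, $W_2(\hat F,N)\le\sqrt2\,a+\sqrt{10}\,v$. Now use the triangle inequality, $v\le\E[\|B\|^4]^{1/2}$ and $2+\sqrt{10}<6$.

\smallskip
\noindent(iii) By \eqref{e:cs}, $|\E f(\hat F)-\E f(N)|\le\E[f(N)^2]^{1/2}\chi$. On $E^c$, both $1+\|F\|$ and $1+\|\hat F\|$ are at most $(1+\|B\|)(1+\|N\|)\le3\|B\|(1+\|N\|)$. Hence
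\[
\E|f(F)-f(\hat F)|\le2c\,3^s\,\E[(1+\|N\|)^s]\;\E\|B\|^s ,
\]
and we add the two bounds.

\smallskip
\noindent(iv) The relative entropy of $\mathcal N_d(0,I+B)$ with respect to $\mathcal N_d(0,I)$ is $h(B)=\frac12\sum_\beta(\beta-\log(1+\beta))$, the sum being over the eigenvalues of $B$. Since $\beta-\log(1+\beta)\le\beta^2/(1+\beta)$, we have $h(B)\le\frac12\|B\|^2\|(I+B)^{-1}\|_{op}$. Thus
\[
h(B)\le\|B\|^2\ \text{ on }E,\qquad h(B)\le2\|B\|^4\|(I+B)^{-1}\|_{op}\ \text{ on }E^c .
\]
Put $\theta=\PP(E)$, and let $Y$ have the law of $F$ given $E$ (take $Y=N$ if $\theta=0$). Convexity of $x\log x$ gives
\[
D(F\|N)\le\theta D(Y\|N)+\E[h(B)1_{E^c}],\qquad \theta D(Y\|N)\le\E[h(B)1_E]\le v .
\]
The law of $\hat F$ is the mixture of those of $Y$ and $N$ with weights $\theta$ and $1-\theta$. So $\chi^2=\theta^2\chi^2(Y\|N)\ge\theta^2D(Y\|N)$, and
\[
\theta D(Y\|N)=\theta^2D(Y\|N)+(1-\theta)\,\theta D(Y\|N)\le\chi^2+4v^2\le a^2+9v^2 .\qedhere
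\]
\end{proof}

\section{Bounds on the conditional covariances of the network}\label{s:cov}

In this section, constants do not depend on the widths. We use only Lemma \ref{l:chain}, Theorem \ref{t:abs}, and the bound $\|\Phi(y)\|\le c(1+\|y\|)^s$, valid for some $c>0$ and $s\ge2$.

\begin{prop}\label{p:cov}
Under Assumptions \ref{h:net} and \ref{h:nd}, put $\Delta_\ell:=A_\ell-K_\ell$. For all $\ell\le L+1$ and $m\ge1$,
\[
\|\E[\Delta_\ell]\|\le\frac Cn,\qquad \E\|\Delta_\ell\|^m\le\frac{C_m}{n^{m/2}} .
\]
\end{prop}

\begin{proof}
We have $\Delta_1=0$. Assume the bounds, for all $m$, at some $\ell\le L$. By \eqref{e:rec}, $\Delta_{\ell+1}=R+T$, where
\[
R=\frac1{n_\ell}\sum_{k=1}^{n_\ell}\big(\Phi(Z_k^{(\ell)})-\Psi(A_\ell)\big),\qquad T=\Psi(A_\ell)-\Psi(K_\ell).
\]
We check both bounds for $R$ and for $T$. By Jensen's inequality we may take $m$ even.

Given $\mathcal F_{\ell-1}$, the summands of $R$ are i.i.d.\ and centered, so $\E[R]=0$. All moments of $A_\ell$ are bounded by the induction hypothesis. Hence so are those of $\Phi(Z_1^{(\ell)})$ and of its conditional mean $\Psi(A_\ell)$. Applying \eqref{e:avg} conditionally to each entry and taking expectations, we get $\E\|R\|^m\le C_mn^{-m/2}$.

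If $\ell=1$, then $T=0$. Otherwise $K_\ell$ is invertible, and we apply Theorem \ref{t:abs}(iii) twice to the entries of $\Phi$. With the random covariance $A_\ell$, it gives
\[
\|\E[T]\|\le C\big(\|\E[\Delta_\ell]\|+\E\|\Delta_\ell\|^2+\E\|\Delta_\ell\|^s\big)\le C'/n .
\]
With a deterministic covariance, namely each possible value of $A_\ell$, it gives
\[
\|T\|\le C\big(\|\Delta_\ell\|+\|\Delta_\ell\|^2+\|\Delta_\ell\|^s\big).
\]
Hence $\E\|T\|^m\le C_mn^{-m/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{e:upper}]
By Lemma \ref{l:chain}, the pair $(\mathbf Z,\mathbf G)$ satisfies Assumption \ref{h:cg}. Its matrix $B$ is block diagonal, with $n_{L+1}$ blocks equal to $K_{L+1}^{-1/2}\Delta_{L+1}K_{L+1}^{-1/2}$. Proposition \ref{p:cov} gives
\[
a\le C\sqrt{n_{L+1}}/n,\qquad v\le\E[\|B\|^4]^{1/2}\le Cn_{L+1}/n .
\]
Parts (i) and (ii) of Theorem \ref{t:abs} complete the proof.
\end{proof}

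\section{Appendix}

\subsection{Proofs of the lower bound and of Theorem \ref{t:bayes}}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:nn}]
Let $\alpha$ and $\kappa$ be the diagonal entries of index $(x,0)$ in $A_{L+1}$ and $K_{L+1}$. The function $f(y)=\cos(\sqrt2\,y)-2e^{-\kappa/2}\cos y$ is bounded and Lipschitz. So each of the two distances is at least a constant times
\[
\E f\big(z_1^{(L+1)}(x)\big)-\E f\big(G^{(L+1)}(x)\big)
=\E\big[(e^{-\alpha/2}-e^{-\kappa/2})^2\big]
\ge\frac{e^{-\kappa-1}}4\,\E\big[(\alpha-\kappa)^2-(\alpha-\kappa)^4\big].
\]
The last inequality holds pointwise: use the mean value theorem if $|\alpha-\kappa|\le1$, and note that the last bracket is negative otherwise. The fourth moment is $O(n^{-2})$ by Proposition \ref{p:cov}. For the second moment,
\[
\E[(\alpha-\kappa)^2]\ge\E\Var(\alpha\,|\,\mathcal F_{L-1})=\frac{C_W^2}{n_L}\,\E\,w(\alpha'),\qquad w(t):=\Var\big(\sigma(\sqrt t\,N_1)^2\big),
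\]
where $N_1\sim\mathcal N(0,1)$ and $\alpha'$ is the diagonal entry of index $(x,0)$ in $A_L$. The function $w$ is continuous. It is positive on $(0,\infty)$, because $\sigma^2$ is continuous and not constant. By Proposition \ref{p:cov}, $\alpha'\to K^{(L)}(x,x)>0$ in probability. So $\E\,w(\alpha')$ is bounded away from zero for large $n$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bayes}]
For a Borel set $U$, put $\pi=\PP(\mathbf Z^{\mathcal L}\in U)$ and $f=(1_U-\pi)\mathcal L$. Then $\E f(\mathbf Z)=0$, and $f$ takes its values in an interval of length $\|\mathcal L\|_\infty$. Hence
\[
|\PP(\mathbf G^{\mathcal L}\in U)-\pi|=\frac{|\E f(\mathbf G)-\E f(\mathbf Z)|}{\E\mathcal L(\mathbf G)}\le\frac{\|\mathcal L\|_\infty}{\E\mathcal L(\mathbf G)}\,d_{TV}(\mathbf Z,\mathbf G),
\]
and \eqref{e:upper} applies.
\end{proof}

\subsection{Proof of Lemma \ref{l:chain}}\label{ss:chain}

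\emph{The network.} The fields $z_j^{(1)}$ are independent copies of $G^{(1)}$, so $A_1=K_1$. For the later layers it suffices to show that
\begin{equation}\label{e:path}
[\sigma\circ z_k^{(\ell)}]=S\big(Z_k^{(\ell)}\big)\quad\text{a.s.}
\end{equation}
Indeed, \eqref{e:net} then gives $Z_j^{(\ell+1)}=b_j^{(\ell+1)}\mathbf e+\sum_kW_{jk}^{(\ell+1)}S(Z_k^{(\ell)})$, and these vectors have the stated conditional law.

In case (a) of Assumption \ref{h:net}, \eqref{e:path} is the ordinary chain rule. In case (b), $\sigma$ is piecewise polynomial. Let $P$ be the finite set of its breakpoints and isolated zeros, so that $\sigma$ vanishes near every zero outside $P$. Fix $x\in\mathcal X$. We claim that a.s.\ each $z^{(\ell)}$ is smooth near $x$, and that either it is constant near $x$ or no coordinate of $z^{(\ell)}(x)$ lies in $P$. Both alternatives give \eqref{e:path} at $x$; in the first, both sides vanish for $J\ne0$.

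The claim holds for $\ell=1$, since $x\neq0$ implies that each $z_k^{(1)}(x)$ has a density. If $z^{(\ell)}$ is constant near $x$, so is $z^{(\ell+1)}$. In the second alternative $z^{(\ell+1)}$ is smooth near $x$, and there are two cases. If some $\sigma(z^{(\ell)}_k(x))$ is nonzero, each coordinate of $z^{(\ell+1)}(x)$ has a density given $\mathcal F_\ell$, and so a.s.\ avoids $P$. If they are all zero, then every $\sigma\circ z_k^{(\ell)}$ vanishes near $x$, and $z^{(\ell+1)}$ is constant there.

\medskip
\noindent\emph{The limit.} Call a random field $U$ \emph{$j$-regular} if $x\mapsto U(x)$ is a $C^j$ map into $L^m(\Omega)$ for every finite $m$. Products of $j$-regular fields are $j$-regular, by H\"older's inequality. Suppose that $U$ is $q$-regular and that each $U(x)$ has a density. We show, by downward induction on $k\le q$, that $\sigma^{(k)}(U)$ is $(q-k)$-regular and obeys the chain rule.

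The function $\sigma^{(q)}$ is a.s.\ continuous at $U(x)$. So $\sigma^{(q)}(U)$ is continuous in probability and locally bounded in every $L^m$, which makes it $0$-regular. For $k<q$, let $\delta=U(x+\varepsilon e_i)-U(x)$, with $e_i$ a coordinate vector. Since $\sigma^{(k)}$ is locally Lipschitz,
\[
\frac{\sigma^{(k)}(U(x)+\delta)-\sigma^{(k)}(U(x))}{\varepsilon}=\frac\delta\varepsilon\int_0^1\sigma^{(k+1)}(U(x)+t\delta)\,dt .
\]
As $\varepsilon\to0$, this converges to $\sigma^{(k+1)}(U(x))\,\partial_iU(x)$ in probability and stays bounded in every $L^m$. It therefore converges in every $L^m$. The limit is $(q-k-1)$-regular, which completes the downward induction.

Now $G^{(1)}$ is affine, hence $q$-regular. Suppose that $G^{(\ell)}$ is $q$-regular near $\mathcal X$, with $\ell\le L$. Its variance is positive near $\mathcal X$, because $0\notin\mathcal X$ if $\ell=1$, and by Assumption \ref{h:nd} otherwise. By the above,
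\[
H(x):=\big(\sqrt{C_b},\ \sqrt{C_W}\,\sigma(G^{(\ell)}(x))\big)\in\R\oplus L^2(\Omega)
\]
is $C^q$ near $\mathcal X$, and the vectors $V^JH(x)$, for $x\in\mathcal X$ and $|J|\le q$, have Gram matrix $\Psi(K_\ell)$. Since $\langle H(x),H(y)\rangle=K^{(\ell+1)}(x,y)$, the assignment $H(x)\mapsto G^{(\ell+1)}(x)$ extends to a linear isometry between closed spans. Hence $G^{(\ell+1)}$ is $C^q$ in mean square near $\mathcal X$, and $K_{\ell+1}=\Psi(K_\ell)$. All $L^m$ norms are equivalent on a Gaussian space, so $G^{(\ell+1)}$ is $q$-regular and the induction continues. \qed

\end{document}
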